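\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathrm{E}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\title{Improving the Approximation Ratio for the $T$-Tour Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $\left(\frac32+\frac1{73}\right)$-approximation algorithm for the $T$-tour problem. In this common generalization of the metric TSP and its path variant, one seeks a cheapest connected spanning multigraph whose odd-degree vertices form a prescribed set $T$. The best ratio previously known for arbitrary costs and arbitrary $T$ was $11/7\approx1.5714$, due to Traub; ours is below $1.5137$. We build on the parity correction of An, Kleinberg, and Shmoys, which combines a spanning tree with an LP solution and then repairs the narrow cuts. We repair these cuts greedily on their cheapest edges, which allows the edge deletion technique of Seb\H{o} and van Zuylen to be applied to any spanning tree. This lowers the upper bound on the integrality gap of the standard relaxation from $11/7$ to $\frac32+\frac1{34}$, and proves the tight factor of $3/2$ for half-integral solutions. The better approximation ratio comes from choosing the tree by local search.
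\end{abstract}

\section{Introduction}

Fifty years after Christofides' algorithm~\cite{C}, its performance guarantee of $3/2$ has still not been matched for the $T$-tour problem. The input to this problem is a connected graph with nonnegative edge costs and a set $T$ consisting of an even number of vertices. The goal is a minimum-cost multiset of edges that connects all the vertices and has odd degree exactly at $T$. The metric traveling salesman problem (TSP) is the case $T=\emptyset$, and the $s$-$t$ path TSP is the case $T=\{s,t\}$. Christofides' algorithm guarantees only $5/3$ for $T$-tours~\cite{H,SV}. An, Kleinberg, and Shmoys~\cite{AKS} overcame this bound for paths with the \emph{best-of-many} Christofides algorithm. For general $T$, their algorithm was shown to achieve $13/8$ by Cheriyan, Friggstad, and Gao~\cite{CFG}, and $8/5$ by Seb\H{o}~\cite{Se}. Traub~\cite{T} obtained $11/7$ in 2020, and to our knowledge this has remained the best ratio. Better guarantees are known in special cases: Seb\H{o} and Vygen~\cite{SV} achieve $3/2$ for unit costs, and dynamic programming~\cite{TV,Ze,TVZ}, together with the algorithm of Karlin, Klein, and Oveis Gharan~\cite{KKO}, goes slightly below $3/2$ when $|T|$ is a constant. Our main result is a deterministic $\left(\frac32+\frac1{73}\right)$-approximation algorithm with no restriction on the costs or on $T$. This removes four fifths of the distance between $11/7$ and $3/2$. We do not reach $3/2$ itself, and that question remains open.

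We also improve what is known about the standard LP relaxation, whose integrality gap was known to lie between $3/2$ and $11/7$~\cite{T}. For paths, Seb\H{o} and van Zuylen~\cite{SvZ} proved an upper bound of $\frac32+\frac1{34}$, which was later refined slightly~\cite{TV2,Zh}. These proofs rest on a structure theorem of Gottschalk and Vygen~\cite{GV} that fails once $|T|\geq4$. We prove the bound $\frac32+\frac1{34}<1.5295$ for every $T$. Moreover, we show that every half-integral solution can be rounded at a loss of $3/2$, which is best possible.

Our starting point is the method of An et al.~\cite{AKS}. They draw a spanning tree $S$ from a distribution given by an LP solution $x$, and bound the cost of fixing its parities by a vector $\alpha\chi_S+\beta x$ plus a correction. The correction is needed only on the \emph{narrow} cuts, those of capacity less than two. The more a cut lacks, the more likely it is to be \emph{lonely}, that is, to contain a single tree edge. Seb\H{o} and van Zuylen~\cite{SvZ} profit from lonely cuts by deleting their tree edges, since parity correction is then forced to cross these cuts anyway. However, one added edge may cross several of the emptied cuts, and the graph must then be reconnected at an extra cost. In particular, the correction for one cut can cause a large reconnection cost at others. The structure theorem rules this out for paths. For general $T$, Traub~\cite{T} avoids it by taking the correction from the edges of $S$ itself, at the price of a weaker bound.

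We resolve this difficulty with a single correction vector that does not depend on the tree. Each narrow cut is repaired on its cheapest edge, and the cuts are treated in decreasing order of the cost of that edge. A later repair therefore never touches a cut that was treated earlier, so every cut that receives a repair of its own ends up filled \emph{exactly}. We delete tree edges only from these cuts. Whenever such a cut is lonely, the deletion recovers at least twice the cost of its repair, even after paying for reconnection. Thus a cut that is lonely with probability $1/2$ pays for itself.

The relaxation guarantees that a cut of capacity $2-\epsilon$ is lonely with probability at least $\epsilon$, and this yields our bounds on the integrality gap. To do better, we use an observation that underlies the path algorithms of Traub and Vygen~\cite{TV} and Zenklusen~\cite{Ze}: an actual tour crosses a narrow cut either once or at least three times. Their dynamic programs are not known to extend to unbounded $|T|$. We exploit the observation instead by a non-oblivious local search~\cite{KMSV,FW} over spanning trees. A local optimum either performs as if the probability were $(1+\epsilon)^2/4$, or yields an inequality that separates $x$ from all $T$-tours. The round-or-cut method~\cite{CFLP} turns this alternative into an algorithm.

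Section~\ref{s:main} proves these results, and Section~\ref{s:appl} applies them to the variant in which some edges must be used.

\section{Preliminaries}\label{s:pre}

This section fixes our notation and lists the known results that we use.

The input is a connected graph $G=(V,E)$ with $n\geq2$ vertices and $m$ edges, a set $T\subseteq V$ of even size, and costs $c:E\to\mathbb{Z}_{\geq0}$; rational costs can be scaled to integers. For a multiset $F$ of edges, $\chi_F$ is its multiplicity vector and $\odd(F)$ is its set of odd-degree vertices. For $a,y\in\mathbb{R}^E$ we write $a(y):=\sum_e a_ey_e$ and $a(F):=a(\chi_F)$.

\begin{defn}
For $Q\subseteq V$ of even size, a \emph{$Q$-join} is a set $J\subseteq E$ with $\odd(J)=Q$. A \emph{$T$-tour} is a multiset $H$ of edges such that $\odd(H)=T$ and $(V,H)$ is connected.
\end{defn}

Let $\OPT$ be the minimum cost of a $T$-tour. Some optimal $T$-tour uses every edge at most twice.

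A \emph{cut} is the set $\delta(U)$ of edges with exactly one end in $U$, where $\emptyset\neq U\subsetneq V$. Since $G$ is connected, a cut determines its two sides. It is a \emph{$Q$-cut} if $|U\cap Q|$ is odd. Counting degrees gives
\begin{equation}\label{e:parity}
\chi_F(\delta(U))\equiv|U\cap\odd(F)|\pmod 2 .
\end{equation}
Hence $Q$-joins cross $Q$-cuts, and $T$-tours cross $T$-cuts, an odd number of times. For a partition $\cW$ of $V$, let $\delta(\cW)$ be the set of edges joining different parts.

\begin{defn}[\cite{SV,Se,T}]
The \emph{standard relaxation} of the $T$-tour problem is
\begin{equation}\label{e:lp}
\begin{array}{lll}
\text{minimize}&c(x)&\\
\text{subject to}&x(C)\geq2&\text{for every cut $C$ that is not a $T$-cut};\\
&x(\delta(\cW))\geq|\cW|-1&\text{for every partition $\cW$ of $V$};\\
&x\geq0.&
\end{array}
\end{equation}
\end{defn}

The multiplicity vector of every $T$-tour is feasible for \eqref{e:lp}. All vectors in this paper are rational.

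\begin{defn}
Given a feasible solution $x$, a cut $C$ is \emph{narrow} if $x(C)<2$; we then set $\epsilon_C:=2-x(C)$. A narrow cut $C$ is \emph{lonely} in a spanning tree $S$ if $|S\cap C|=1$.
\end{defn}

By \eqref{e:lp}, every narrow cut is a $T$-cut and has $0<\epsilon_C\leq1$.

\begin{fact}[\cite{BC,GLS,NNI}; see also {\cite[Sections 2 and 3]{T}}]\label{f:lp}
The constraints of \eqref{e:lp} can be separated, and \eqref{e:lp} can be solved, in deterministic polynomial time. Given a feasible $x$, one can likewise list all narrow cuts, and find a convex combination of polynomially many spanning trees that is at most $x$ in every coordinate.
\end{fact}

A vector $w\geq0$ is a \emph{fractional $Q$-join dominator} if $w(C)\geq1$ for every $Q$-cut $C$.

\begin{fact}[Edmonds and Johnson~\cite{EJ}]\label{f:join}
For any costs $a\geq0$, a minimum-cost $Q$-join $J$ can be found in polynomial time, and $a(J)\leq a(w)$ for every fractional $Q$-join dominator $w$.
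\end{fact}

\begin{fact}[Brualdi~\cite{Br}]\label{f:exchange}
For any two spanning trees $S$ and $B$, there is a bijection $\sigma:S\setminus B\to B\setminus S$ such that $S-e+\sigma(e)$ is a spanning tree for each $e\in S\setminus B$.
\end{fact}

Finally, we need the following form of the central-cut ellipsoid method.

\begin{fact}[{\cite[Section 3.2]{GLS}}]\label{f:ellipsoid}
Given a rational $\kappa\in(0,1)$, there is a deterministic procedure that runs for a number of rounds polynomial in $m$ and $\log(1/\kappa)$. In each round it proposes a point $x\in\mathbb{Q}^E$, whose encoding length is polynomial in the same quantities, and receives a nonzero answer $a\in\mathbb{Q}^E$, which it processes in polynomial time. Whatever the answers are, the set of points $y\in[0,3]^E$ that satisfy $a(y)\geq a(x)$ in every round contains no cube of side $\kappa$.
\end{fact}

\section{Improving upon $11/7$}\label{s:main}

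We first describe a procedure that turns a feasible solution and a spanning tree into a $T$-tour. We then analyze it under two successively better choices of the tree.

\subsection{Algorithm}\label{ss:alg}

Let $x$ be a feasible solution to \eqref{e:lp}. Fix a parameter $\alpha\in[0,1)$ and set $\beta:=(1-\alpha)/2$, so that $\alpha+2\beta=1$. The \emph{demand} of a narrow cut $C$ is
\begin{equation}\label{e:demand}
d_C:=1-2\alpha-\beta x(C)=\beta\epsilon_C-\alpha .
\end{equation}

\paragraph{The correction vector.}
Number the edges $f_1,\ldots,f_m$ so that $c(f_1)\geq\cdots\geq c(f_m)$. The \emph{representative} $f_C$ of a cut $C$ is its edge of largest index; it is a cheapest edge of $C$. Start with $u=0$ and do the following for $i=1,\ldots,m$. Among the narrow cuts with representative $f_i$, if there are any, find one cut $C$ that maximizes $d_C-u(C)$. If this maximum is positive, call it $\mu_C$, set $u_{f_i}:=\mu_C$, and \emph{select} $C$. Let $\cC$ be the family of selected cuts; it has at most $m$ members.

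\paragraph{Rounding a tree.}
Let $S$ be an arbitrary spanning tree of $G$. The following steps are the deletion and reconnection procedure of Seb\H{o} and van Zuylen~\cite{SvZ}, restricted to the selected cuts.
\begin{enumerate}
\item Let $\cL=\cL(S)$ be the family of selected cuts that are lonely in $S$. For $C\in\cL$, let $e_C$ be the edge of $S\cap C$. Set $L:=\{e_C\mid C\in\cL\}$, $F:=S\setminus L$, and $Q:=T\mathbin{\triangle}\odd(F)$.
\item For each $f\in E$, set $L_f:=\{e_C\mid C\in\cL,\ f\in C\}$. If $L_f\neq\emptyset$, obtain $R_f$ from $L_f$ by removing a most expensive edge, and let $M_f$ be the cost of that edge. Otherwise set $R_f:=\emptyset$ and $M_f:=0$. Let $p_f:=c(R_f)=c(L_f)-M_f$.
\item Compute a minimum $Q$-join $J$ under the costs $c+2p$, and let $R:=\bigcup_{f\in J}R_f$.
\item Output the multiset $H(S)$ consisting of $F$, $J$, and two copies of $R$.
\end{enumerate}
The two sides of a cut $C\in\cL$ are the components of $S-e_C$. Therefore distinct cuts in $\cL$ have distinct edges $e_C$, and $L_f$ is exactly the set of deleted edges on the path in $S$ between the ends of $f$.

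As in An et al.~\cite{AKS}, the \emph{best-of-many algorithm} rounds each tree of the convex combination in Fact~\ref{f:lp} and returns the cheapest result. Our final algorithm, given in Section~\ref{ss:final}, chooses $x$ and $S$ more carefully. The remainder of this section establishes the following results.

\begin{thm}\label{t:main}
The $T$-tour problem has a deterministic polynomial-time $\left(\frac32+\frac1{73}\right)$-approximation algorithm.
\end{thm}

\begin{thm}\label{t:lp}
Let $x$ be feasible for \eqref{e:lp}. With $\alpha=\frac1{17}$, the best-of-many algorithm returns a $T$-tour of cost at most $\left(\frac32+\frac1{34}\right)c(x)$. If no cut $C$ has $\frac32<x(C)<2$, and in particular if $x$ is half-integral, then with $\alpha=0$ it returns a $T$-tour of cost at most $\frac32c(x)$.
\end{thm}

\begin{cor}
The integrality gap of \eqref{e:lp} is at most $\frac32+\frac1{34}$.
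\end{cor}

\subsection{The cost of rounding one tree}

We begin with the properties of the correction vector.

\begin{lemma}\label{l:u}
Every narrow cut $C$ has $u(C)\geq d_C$. Every selected cut $C$ has $u(C)=d_C$ and $0<\mu_C\leq d_C$. Moreover, $u=\sum_{C\in\cC}\mu_C\chi_{\{f_C\}}$.
\end{lemma}
\begin{proof}
Right after iteration $i$, all narrow cuts with representative $f_i$ satisfy $u(C)\geq d_C$, with equality for the selected one if there is one. These cuts contain no edge of larger index, so their values never change again. The remaining statements are immediate from the construction and $u\geq0$.
\end{proof}

Fix a spanning tree $S$ for the rest of this subsection. The next lemma is the reconnection argument of \cite{SvZ,T}, which we include for completeness.

\begin{lemma}\label{l:tour}
$H(S)$ is a $T$-tour, and $c(H(S))\leq c(F)+c(J)+2p(J)$.
\end{lemma}
\begin{proof}
We have $\odd(H(S))=\odd(F)\mathbin{\triangle}Q=T$ and $c(R)\leq p(J)$. For connectivity, it suffices to show that $H(S)$ connects the ends of $e_C$ for each $C\in\cL$. This is clear if $e_C\in R$, so suppose otherwise.

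The cut $C$ is a $T$-cut that contains no edge of $F$. By \eqref{e:parity} it is a $Q$-cut, so there is an edge $f\in J\cap C$. Then $e_C\in L_f\setminus R_f$. Hence $e_C$ lies on the path in $S$ between the ends of $f$, and all other edges of this path belong to $F\cup R_f$. These edges and $f$ connect the ends of $e_C$.
\end{proof}

To bound the cost of $J$, we use the vector
\[
w:=\alpha\chi_S+\beta x+\alpha\chi_L+u .
\]

\begin{lemma}\label{l:dominator}
The vector $w$ is a fractional $Q$-join dominator, and $w(C)=1$ for every $C\in\cL$.
\end{lemma}
\begin{proof}
Let $C$ be a $Q$-cut. Since $S$ is a spanning tree, $|S\cap C|\geq1$. If $C$ is not narrow, then $w(C)\geq\alpha+2\beta=1$.

If $C$ is narrow, then it is both a $T$-cut and a $Q$-cut, so $|F\cap C|$ is even by \eqref{e:parity}. The positive number $|S\cap C|+|L\cap C|=|F\cap C|+2|L\cap C|$ is therefore at least two. Lemma~\ref{l:u} and \eqref{e:demand} give
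\[
w(C)\geq2\alpha+\beta x(C)+d_C=1 .
\]
For $C\in\cL$ we have $|S\cap C|=|L\cap C|=1$ and $u(C)=d_C$, so equality holds.
\end{proof}

The following lemma plays the role of the fractionally disjoint representatives of An et al.~\cite{AKS}. It is proved by a flow argument in \cite{SvZ,T}; we give a direct proof.

\begin{lemma}\label{l:partition}
$M(x)\geq c(L)$.
\end{lemma}
\begin{proof}
For $t\geq0$, let $L^t:=\{e\in L\mid c(e)>t\}$, and let $\cW_t$ be the partition of $V$ into the $|L^t|+1$ components of $S\setminus L^t$. An edge $f$ has $M_f>t$ if and only if the path in $S$ between its ends meets $L^t$, that is, if and only if $f\in\delta(\cW_t)$. By the partition constraints,
\[
M(x)=\int_0^\infty x(\delta(\cW_t))\,dt\geq\int_0^\infty|L^t|\,dt=c(L).\qedhere
\]
\end{proof}

We can now quantify what each deletion saves. For $C\in\cC$ let $\lambda_C:=2(\mu_C+\alpha)c(f_C)$; this number does not depend on $S$. Define
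\[
\Lambda(S):=\sum_{C\in\cL(S)}\lambda_C\qquad\text{and}\qquad\Psi(S):=(1+\alpha)c(S)-\Lambda(S).
\]

\begin{lemma}\label{l:cost}
$c(H(S))\leq\Psi(S)+\beta c(x)+c(u)$.
\end{lemma}
\begin{proof}
Since $w(C)=1$ for all $C\in\cL$,
\[
p(w)=\sum_{C\in\cL}c(e_C)\,w(C)-M(w)=c(L)-M(w).
\]
By Lemma~\ref{l:tour}, Lemma~\ref{l:dominator}, and Fact~\ref{f:join},
\begin{align}
c(H(S))&\leq c(S)-c(L)+c(w)+2p(w)\nonumber\\
&=(1+\alpha)c(S)+\beta c(x)+c(u)+(1+\alpha)c(L)-2M(w).\label{e:cost}
\end{align}

Every edge $f$ of a cut $C\in\cL$ has $M_f\geq c(e_C)$, and $M\geq0$. Taking $f=e_C$ gives $M(\chi_S)\geq M(\chi_L)\geq c(L)$. Taking $f=f_C$ and using Lemma~\ref{l:u} gives $M(u)\geq\sum_{C\in\cL}\mu_Cc(e_C)$. Together with Lemma~\ref{l:partition},
\[
2M(w)\geq(4\alpha+2\beta)c(L)+2\sum_{C\in\cL}\mu_Cc(e_C)
=(1+\alpha)c(L)+\sum_{C\in\cL}2(\mu_C+\alpha)c(e_C).
\]
The last sum is at least $\Lambda(S)$, because $f_C$ is a cheapest edge of $C$. Substituting into \eqref{e:cost} completes the proof.
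\end{proof}

\subsection{First improvement upon $11/7$}

It remains to find a tree whose savings cover $c(u)$. The next lemma says how large the savings must be. One may think of $\pi_C$ as the probability that $C$ is lonely.

\begin{lemma}\label{l:balance}
Let $\eta\geq0$, and let $(\pi_C)_{C\in\cC}$ be numbers such that
\begin{equation}\label{e:cond}
\beta\epsilon_C(1-2\pi_C)\leq\alpha\qquad\text{for all }C\in\cC .
\end{equation}
If a spanning tree $S$ satisfies
\begin{equation}\label{e:good}
\Psi(S)\leq(1+\alpha+\eta)c(x)-\sum_{C\in\cC}\pi_C\lambda_C,
\end{equation}
then $c(H(S))\leq\left(\frac32+\frac\alpha2+\eta\right)c(x)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:u},
\[
c(u)-\sum_{C\in\cC}\pi_C\lambda_C=\sum_{C\in\cC}\bigl[(\mu_C+\alpha)(1-2\pi_C)-\alpha\bigr]c(f_C).
\]
If $\pi_C\geq\frac12$, the bracket is nonpositive. Otherwise it is nonpositive by \eqref{e:cond}, since $\mu_C+\alpha\leq d_C+\alpha=\beta\epsilon_C$. Lemma~\ref{l:cost} and \eqref{e:good} now give $c(H(S))\leq(1+\alpha+\beta+\eta)c(x)$, and $1+\alpha+\beta=\frac32+\frac\alpha2$.
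\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lp}]
Sample $S$ according to the convex combination of Fact~\ref{f:lp}. Then $\E[c(S)]\leq c(x)$. As observed in \cite{AKS}, every narrow cut $C$ satisfies
\[
x(C)\geq\E[|S\cap C|]\geq2-\Pr[|S\cap C|=1],
\]
so it is lonely with probability at least $\epsilon_C$. Hence $\E[\Psi(S)]\leq(1+\alpha)c(x)-\sum_{C\in\cC}\epsilon_C\lambda_C$, and some tree of the combination satisfies \eqref{e:good} with $\pi_C=\epsilon_C$ and $\eta=0$.

Since $\epsilon(1-2\epsilon)\leq\frac18$ for all $\epsilon$, condition \eqref{e:cond} holds for $\alpha=\frac1{17}$ and $\beta=\frac8{17}$. If no cut has capacity strictly between $\frac32$ and $2$, then $\epsilon_C\geq\frac12$ for every narrow cut, and \eqref{e:cond} holds for $\alpha=0$. Both claims follow from Lemma~\ref{l:balance}.
\end{proof}

A well-known example shows that the factor $3/2$ for half-integral solutions cannot be lowered. Take a cycle of $2k$ unit-cost edges, let $T$ be two opposite vertices, and let $x$ be the all-ones vector. A $T$-tour uses every edge of one half of the cycle an odd number of times. It uses every edge of the other half an even number of times, and omits at most one of them. Its cost is thus at least $3k-2$, whereas $c(x)=2k$.

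\subsection{Proof of $\left(\frac32+\frac1{73}\right)$-approximation}\label{ss:final}

In this subsection we replace $\pi_C=\epsilon_C$ by the larger value $\pi_C=r_C^2$, where
\[
r_C:=\frac{1+\epsilon_C}2=\frac{3-x(C)}2 .
\]
We do not claim that a suitable tree exists for every feasible $x$. It is enough to be able to discard $x$ whenever we fail to find one. From now on $\eta:=10^{-6}$. We assume $c\neq0$, since otherwise every $T$-tour is optimal.

\begin{lemma}\label{l:search}
Given a feasible solution $x$ to \eqref{e:lp}, a deterministic polynomial-time algorithm finds one of the following:
\begin{enumerate}[(i)]
\item a spanning tree $S$ that satisfies \eqref{e:good} with $\pi_C=r_C^2$;
\item a nonzero vector $a\geq0$ such that $a(H)>a(x)$ for every $T$-tour $H$.
\end{enumerate}
\end{lemma}

We postpone the proof and first derive the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
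Choose $\alpha=0.02739$, so that $\beta=0.486305$. For $\pi_C=r_C^2$ and $\epsilon=\epsilon_C$,
\[
\epsilon(1-2\pi_C)=\frac{\epsilon-2\epsilon^2-\epsilon^3}2 .
\]
The right-hand side is concave on $[0,1]$. Its maximum is attained at $\epsilon=\frac{\sqrt7-2}3$ and equals $\frac{7\sqrt7-17}{27}<0.05631$. As $0.05631\,\beta<\alpha$, condition \eqref{e:cond} holds. By Lemma~\ref{l:balance}, a tree as in outcome~(i) of Lemma~\ref{l:search} therefore has
\begin{equation}\label{e:ratio}
c(H(S))\leq1.513696\,c(x).
\end{equation}

The algorithm runs the procedure of Fact~\ref{f:ellipsoid} with $\kappa:=\eta/c(E)$, and answers each proposed point $x$ as follows.
\begin{enumerate}
\item If $x$ violates a constraint of \eqref{e:lp}, answer with the coefficient vector of that constraint.
\item Otherwise compute $u$ and $\cC$ for this $x$, and apply Lemma~\ref{l:search}. In outcome~(ii), answer with $a$.
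\item In outcome~(i), record the $T$-tour $H(S)$ and answer with $-c$.
\end{enumerate}
It returns the cheapest recorded $T$-tour. The running time is polynomial.

Let $H^*$ be an optimal $T$-tour with multiplicities at most two, and consider the cube $K:=\chi_{H^*}+[0,\kappa]^E\subseteq[0,3]^E$. Every answer $a$ of the first two kinds is nonnegative and has $a(H^*)>a(x)$, so $a(y)\geq a(x)$ for all $y\in K$. Also, every $y\in K$ has $c(y)\leq\OPT+\eta$. If every round of the third kind had $c(x)>\OPT+\eta$, then all of $K$ would satisfy the inequalities of all rounds, contradicting Fact~\ref{f:ellipsoid}.

Hence there is a round of the third kind with $c(x)\leq\OPT+\eta$. By \eqref{e:ratio}, the output costs at most $1.513696\,(\OPT+10^{-6})$. If $\OPT=0$, this is less than one, so the cost is zero by integrality. Otherwise $\OPT\geq1$, and the cost is at most $1.513698\,\OPT<\left(\frac32+\frac1{73}\right)\OPT$.
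\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:search}]
We perform local search over the spanning trees of $G$, guided by the potential
\[
\Phi(S):=(1+\alpha)c(S)+\frac12\sum_{C\in\cC}\lambda_Cr_C|S\cap C|-\frac12\Lambda(S)
\]
rather than by $\Psi$. Start from a minimum spanning tree. As long as exchanging one edge for another gives a spanning tree whose potential is smaller by more than $\eta c(x)/n$, make such an exchange.

To bound the number of exchanges, note that $\lambda_C\leq2\beta\epsilon_Cc(f_C)\leq c(f_C)\leq c(x)$, where the last step uses $x(C)\geq1$. A minimum spanning tree costs at most $c(x)$ by Fact~\ref{f:lp}. Since $|\cC|\leq m$ and $r_C\leq1$, the potential is initially at most $(2+mn)c(x)$ and is always at least $-mc(x)$. Thus there are $O(mn^2/\eta)$ exchanges, and none if $c(x)=0$.

Let $S$ be the final tree and let $j_C:=|S\cap C|$. Define
\[
\psi_1(h):=h-1,\qquad\psi_2(h):=\frac{h-3}2,\qquad\psi_j(h):=0\quad(j\geq3).
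\]
With $x$ and $S$ held fixed, consider the following affine function of $y\in\mathbb{R}^E$:
\begin{equation}\label{e:g}
g(y):=(1+\alpha)\bigl(c(y)-c(S)\bigr)+\frac12\sum_{C\in\cC}\lambda_C\Bigl[r_C\bigl(y(C)-j_C\bigr)+\psi_{j_C}\bigl(y(C)\bigr)\Bigr].
\end{equation}
Its coefficient vector $a$ satisfies $a\geq c$, so it is nonnegative and nonzero. We claim that
\begin{equation}\label{e:valid}
g(\chi_H)\geq-\eta c(x)\qquad\text{for every $T$-tour $H$.}
\end{equation}

Let $B$ be a spanning tree contained in $H$. Take $\sigma$ from Fact~\ref{f:exchange}, and let $S_e:=S-e+\sigma(e)$ for $e\in S\setminus B$. For each cut $C$, the differences $|S_e\cap C|-j_C$ lie in $\{-1,0,1\}$ and sum to $|B\cap C|-j_C$. Put
\[
N_C:=\sum_{e\in S\setminus B}\bigl(\mathbf{1}[j_C=1]-\mathbf{1}[|S_e\cap C|=1]\bigr).
\]
There are fewer than $n$ trees $S_e$, so the stopping rule gives
\begin{align}
-\eta c(x)&\leq\sum_{e\in S\setminus B}\bigl(\Phi(S_e)-\Phi(S)\bigr)\nonumber\\
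&=(1+\alpha)\bigl(c(B)-c(S)\bigr)+\frac12\sum_{C\in\cC}\lambda_C\Bigl[r_C\bigl(|B\cap C|-j_C\bigr)+N_C\Bigr].\label{e:sum}
\end{align}
Fix $C\in\cC$ and let $h:=\chi_H(C)$. We have $1\leq|B\cap C|\leq h$, and $h$ is odd because $C$ is a $T$-cut. We check that $N_C\leq\psi_{j_C}(h)$.
\begin{itemize}
\item Suppose $j_C=1$. Every spanning tree meets $C$, so each difference is $0$ or $1$. Hence $N_C=|B\cap C|-1\leq h-1$.
\item Suppose $j_C=2$. Then $N_C\leq0$, which suffices if $h\geq3$. If $h=1$, the differences sum to $-1$, so $C$ is lonely in some $S_e$ and $N_C\leq-1=\psi_2(1)$.
\item Suppose $j_C\geq3$. Then $C$ is lonely in none of the trees, so $N_C=0$.
\end{itemize}
Since also $c(B)\leq c(H)$, the expression \eqref{e:sum} is at most $g(\chi_H)$. This proves \eqref{e:valid}.

If $g(x)<-\eta c(x)$, then \eqref{e:valid} gives $a(H)>a(x)$ for every $T$-tour $H$, and we return $a$ as outcome~(ii).

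Suppose instead that $g(x)\geq-\eta c(x)$. As $x(C)=3-2r_C$, the bracket in \eqref{e:g} at $y=x$ is
\[
\begin{array}{ll}
r_C(2-2r_C)+(2-2r_C)=2-2r_C^2&\text{if }j_C=1;\\[3pt]
r_C(1-2r_C)-r_C=-2r_C^2&\text{if }j_C=2;\\[3pt]
r_C(3-2r_C-j_C)\leq-2r_C^2&\text{if }j_C\geq3.
\end{array}
\]
Consequently,
\[
-\eta c(x)\leq g(x)\leq(1+\alpha)\bigl(c(x)-c(S)\bigr)+\Lambda(S)-\sum_{C\in\cC}r_C^2\lambda_C .
\]
This rearranges to \eqref{e:good} with $\pi_C=r_C^2$, and we return $S$ as outcome~(i).
\end{proof}

\section{Application to tours with required edges}\label{s:appl}

In postman problems, certain edges must be traversed. Since Theorem~\ref{t:main} holds for arbitrary graphs and costs, the standard device of subdividing edges extends it to this setting.

\begin{cor}
Given in addition a set $E_0\subseteq E$, there is a deterministic $1.514$-approximation algorithm for finding a minimum-cost $T$-tour that contains every edge of $E_0$.
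\end{cor}
\begin{proof}
Let $\OPT_0\geq c(E_0)$ be the optimal value. Replace each $e\in E_0$ by a path of $k:=10^4$ edges, each of cost $c(e)/k$, leaving $T$ unchanged. The new graph has a $T$-tour of cost $\OPT_0$, so Theorem~\ref{t:main} finds a $T$-tour $H'$ in it of cost at most $1.5137\,\OPT_0$.

On the path replacing $e$, all multiplicities of $H'$ have the same parity, and by connectivity at most one of them is zero. Replace this part of $H'$ by one copy of $e$ if the multiplicities are odd, and by two copies otherwise. This preserves connectivity and the parities of the original vertices, and adds at most $2c(e)/k$ to the cost. The result contains $E_0$ and costs at most $(1.5137+2/k)\OPT_0\leq1.514\,\OPT_0$.
\end{proof}

\section{Open questions}

The most direct question is whether the ratio $3/2$ can be attained. By Lemma~\ref{l:balance} with $\alpha=0$, the loss in rounding would disappear if Lemma~\ref{l:search} held with $\pi_C=\frac12$ and $\eta=0$. The required tree exists whenever $x$ is a convex combination of $T$-tours: a random tour of the combination crosses a narrow cut $C$ exactly once with probability at least $r_C>\frac12$, and so does any spanning tree inside it. Our local search recovers only $r_C^2$. This is sufficient when $x(C)\leq3-\sqrt2$, so the whole loss is due to cuts of capacity between $3-\sqrt2$ and $2$.

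A second question is whether the integrality gap of \eqref{e:lp} is $3/2$ for general $T$. By Theorem~\ref{t:lp}, a counterexample must have a cut of capacity strictly between $3/2$ and $2$. Our proofs never use the fact that narrow cuts do not cross~\cite{CFG}, and this structure may help to bound the reconnection cost more tightly than Lemma~\ref{l:partition} does.

\end{document}
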